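\documentclass[12pt,twoside,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Bn}{\mathbb B^n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\widetilde u}
\newcommand{\jb}[1]{\langle #1\rangle}
\def\z{\zeta}

\title[The Bergman projection and arbitrary radial weights]
{Boundedness of the Bergman projection of generalized Fock spaces
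for arbitrary pairs of radial weights on $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_\alpha$ be the Bergman projection for the weight
$e^{-\alpha|z|^{2\ell}}$ on $\C^n$. For all $\ell>0$ and
$1\le p,q\le\infty$ we characterize the pairs of radial weights $u,v$
for which $P_\alpha$ is bounded from $L^p_u$ to $L^q_v$, and we find its
norm up to constants independent of the weights. No regularity or growth
condition is assumed. Cascante, F\`abrega and Pascuas treated
Fock--Sobolev weights with $\ell\ge1$. Our criterion is an explicit
moment condition when $q\le2\le p$, $q=p'$, $p=1$ or $q=\infty$, and for
all exponents when the weights satisfy a log-concavity condition.
Otherwise it involves the best constant in a Fourier inequality of Paley
type, and we prove that this cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

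We write $dV$ for volume on $\C^n$ and $d\sigma$ for surface measure on
the unit sphere $\Sn$, scaled to give mass one to the unit ball $\Bn$ and
to $\Sn$. Fix $\ell,\alpha>0$. The Bergman projection $P_\alpha$ is the
orthogonal projection of $L^2(e^{-\alpha|z|^{2\ell}}dV)$ onto its
subspace of entire functions, the generalized Fock space. Given a weight
$u$ and $1\le p\le\infty$, the space $L^p_u$ is normed by
$\|uf\|_{L^p(dV)}$. The generalized Fock--Sobolev spaces correspond to
\begin{equation}\label{eq:FS}
u(z)=(1+|z|)^\rho e^{-\frac\beta2|z|^{2\ell}},\qquad
v(z)=(1+|z|)^\eta e^{-\frac\gamma2|z|^{2\ell}}.
\end{equation}

The study of $P_\alpha:L^p_u\to L^q_v$ for these weights, with
$\rho=\eta=0$, goes back to Janson, Peetre and Rochberg \cite{JPR} for
$\ell=1$, and to Bommier-Hato, Engli\v s and Youssfi \cite{BEY} for
general $\ell$. Cascante, F\`abrega and Pascuas
\cite[Theorem 1.1]{CFP} proved that, for $\ell\ge1$ and the weights
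\eqref{eq:FS}, boundedness holds exactly in the following cases:
\begin{enumerate}
\item $\gamma(2\alpha-\beta)>\alpha^2$;
\item $\gamma(2\alpha-\beta)=\alpha^2$, $p\le q$ and
$\rho-\eta\ge2n(\ell-1)(\frac1p-\frac1q)$;
\item $\gamma(2\alpha-\beta)=\alpha^2$, $q<p$ and
$\rho-\eta>2n(\frac1q-\frac1p)$.
\end{enumerate}
They use a dilation to reduce the problem to an embedding between spaces
of entire functions, and this step depends on the form of \eqref{eq:FS}.

More is known when $\ell=1$. Isralowitz \cite{Is} solved the one-weight
problem, Chen \cite{Ch} obtained a two-weight inequality under a doubling
hypothesis, and Fang and Tien \cite{FT} completed the case of Gaussian
mixed-norm spaces on $\C$. In the unit disc, R\"atty\"a and Wang
\cite{RW} recently showed that testing on monomials decides whether a
radial Bergman projection maps a radially weighted $L^p$ space into
itself, $1<p<\infty$.

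Here we replace \eqref{eq:FS} by two arbitrary radial weights. Let
$u:\C^n\to(0,\infty]$ and $v:\C^n\to[0,\infty)$ be radial and
measurable, and put
\[
\tu(z):=e^{-\alpha|z|^{2\ell}}/u(z).
\]
We exclude only the trivial cases $\tu=0$ a.e.\ and $v=0$ a.e. Let
$\|P_\alpha\|$ be the best constant in
$\|P_\alpha f\|_{L^q_v}\le C\|f\|_{L^p_u}$ for bounded $f$ of compact
support. If it is finite, the inequality extends to all of $L^p_u$
(Lemma \ref{lem:mon}). Set $\jb j:=1+j$ and
\[
\theta:=(2n-1)\Bigl(\frac1p-\frac1q\Bigr)_+,\qquad
\frac1r:=\Bigl(\frac1q-\frac1p\Bigr)_+ .
\]
These numbers do not change if $(p,q)$ is replaced by $(q',p')$. The
criterion has three ingredients.

The first is a sequence of moments. For real $k\ge0$ let
\[
A(k):=\bigl\||z|^kv\bigr\|_{L^q},\quad
B(k):=\bigl\||z|^k\tu\bigr\|_{L^{p'}},\quad
m(k):=\int_{\C^n}|z|^{2k}e^{-\alpha|z|^{2\ell}}dV,
\]
and define
\[
D(k):=\frac{A(k)B(k)}{m(k)},\qquad
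M_j:=\jb j^\theta D(j^2)\quad(j\in\N=\{0,1,\dots\}).
\]

The second is a pair of partitions of $\N$ into intervals. Suppose that
the moments are finite. Then $\log B$ is convex, and
\[
\delta_B(k,k'):=\log B(k)+\log B(k')-2\log B\bigl(\tfrac{k+k'}2\bigr)
\]
measures how far it is from being affine on $[k,k']$. The partition $\cB$
is built from left to right: the interval starting at $i$ consists of all
$j\ge i$ with $\delta_B(i^2,j^2)\le1$. There may be a last, infinite,
interval. The partition $\cA$ is obtained from $A$ in the same way. If
$I$ belongs to one of the two partitions, $I^\circ$ denotes what is left
of $I$ after removing the intervals of the other partition whose
cardinality is strictly larger than that of $I$.

The third is a sequence norm which does not depend on the weights. Let
$\Pi_k$ be the orthogonal projection of $L^2(\sigma)$ onto the space
$\mathcal H_k$ of holomorphic homogeneous polynomials of degree $k$. Fix
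$\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$,
and put
\begin{gather*}
S_j:=\sum_k\psi(\sqrt k-j)\,\Pi_k,\qquad
s_j(f):=\jb j^{-\theta}\|S_jf\|_{L^q(\sigma)},\\
\|a\|_{X_{p,q}}:=\sup\bigl\{\|\{a_js_j(f)\}_j\|_{\ell^q}:
\|f\|_{L^p(\sigma)}\le1\bigr\}.
\end{gather*}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\ell,\alpha>0$ and $1\le p,q\le\infty$, and let $u,v$ be radial
weights. Then $P_\alpha$ is bounded from $L^p_u$ to $L^q_v$ if and only
if all the moments $A(k)$, $B(k)$ are finite and
\begin{equation}\label{eq:crit}
[M]:=\Bigl\|\bigl\{\|M\one_{I^\circ}\|_{X_{p,q}}\bigr\}_{I\in\cB}
\Bigr\|_{\ell^r}
+\Bigl\|\bigl\{\|M\one_{J^\circ}\|_{X_{q',p'}}\bigr\}_{J\in\cA}
\Bigr\|_{\ell^r}<\infty .
\end{equation}
Moreover $\|P_\alpha\|\simeq[M]$, with constants independent of $u$ and
$v$.
\end{thm}

The second theorem evaluates the norm of $X_{p,q}$. We call $(p,q)$
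\emph{exceptional} if $1<p<2$ and $q<p'$, and we define $t=t(p,q)$ by
\[
\frac1t:=\Bigl(\frac1q-\min\Bigl(\frac12,\frac1{p'}\Bigr)\Bigr)_+ .
\]
A sequence is \emph{unimodal} if it is nondecreasing up to some index and
nonincreasing from there on. For a finite set $E\subset\N$, let
$\Lambda_{p'}(E)$ be the best constant in
$\|\sum_{\nu\in E}c_\nu e^{i\nu x}\|_{L^{p'}(\mathbb T)}
\le C\|c\|_{\ell^2}$.

\begin{thm}\label{thm:X}
Let $1\le p,q\le\infty$.
\begin{enumerate}
\item If $(p,q)$ is not exceptional, then $X_{p,q}=\ell^t$ with
equivalent norms.
\item If $(p,q)$ is exceptional and $b\in\R$, then $\|a\|_{X_{p,q}}$ is
comparable to the Lorentz norm $\|a\|_{\ell^{t,r}}$, uniformly over the
sequences $a_j=\jb j^bg_j$ with $g\ge0$ unimodal.
\item If $(p,q)$ is exceptional, the norm of $X_{p,q}$ is not equivalent
to a rearrangement invariant one. If in addition $n=1$ and $q=2$, then
\[
\|\one_{N+E}\|_{X_{p,2}}\simeq\Lambda_{p'}(E)
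\qquad(N\ge10,\ E\subset\N\cap[0,\sqrt N]).
\]
\end{enumerate}
\end{thm}

If $q\le2\le p$, $q=p'$, $p=1$ or $q=\infty$, then neither $(p,q)$ nor
$(q',p')$ is exceptional, and \eqref{eq:crit} is an explicit moment
condition for all radial weights. For instance,
$\|P_\alpha\|\simeq\sup_jM_j$ when $p\le2$ and $q=p'$. For the following
class, which contains the weights \eqref{eq:FS} with $\beta<2\alpha$, the
criterion is explicit for all exponents.

\begin{cor}\label{cor:logc}
Let $1\le p,q\le\infty$ and suppose that
\[
\tu(z)\simeq(1+|z|)^{-\rho}e^{-U(|z|^\ell)},\qquad
v(z)\simeq(1+|z|)^{\eta}e^{-W(|z|^\ell)},
\]
where $\rho,\eta\in\R$ and $U,W:[0,\infty)\to(-\infty,\infty]$ are
convex. Then the boundedness criterion of Theorem \ref{thm:main} remains
valid if each of the two spaces $X$ in \eqref{eq:crit} is replaced by
$\ell^{t,r}$ when its pair of indices is exceptional, and by $\ell^t$
otherwise, $t$ being the exponent of that pair.
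\end{cor}

Here are two concrete families. In the first, the three weights may have
different orders of growth.

\begin{cor}\label{cor:powers}
Let $\ell,\ell_1,\ell_2,\alpha,\alpha_1,\alpha_2>0$, $\rho,\eta\in\R$,
$1\le p,q\le\infty$, and
\begin{gather*}
u=(1+|z|)^\rho e^{-\alpha|z|^{2\ell}+\frac{\alpha_1}2|z|^{2\ell_1}},
\qquad v=(1+|z|)^\eta e^{-\frac{\alpha_2}2|z|^{2\ell_2}},\\
c:=\frac{(\alpha_1\ell_1)^{1/\ell_1}(\alpha_2\ell_2)^{1/\ell_2}}
{(\alpha\ell)^{2/\ell}},\qquad
\Delta:=\frac{\rho-n+2n/p}{\ell_1}-\frac{\eta-n+2n/q}{\ell_2}.
\end{gather*}
Then $P_\alpha:L^p_u\to L^q_v$ is bounded if
$\frac1{\ell_1}+\frac1{\ell_2}<\frac2\ell$ and unbounded if
$\frac1{\ell_1}+\frac1{\ell_2}>\frac2\ell$. In the case of equality it is
bounded exactly when one of the following holds:
\begin{enumerate}
\item $c>1$;
\item $c=1$, $p\le q$ and $\Delta\ge2n(\frac1p-\frac1q)$;
\item $c=1$, $q<p$ and $\Delta>0$.
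\end{enumerate}
\end{cor}

The choice $\ell_1=\ell_2=\ell$, $\alpha_1=2\alpha-\beta$,
$\alpha_2=\gamma$ gives the theorem of \cite{CFP}, now for every
$\ell>0$. (If $\beta\ge2\alpha$, some moment is infinite.) The second
family shows the effect of the exponent $t$, which is invisible for the
weights \eqref{eq:FS}.

\begin{cor}\label{cor:ball}
Let $u=(1-|z|)^\rho$ on $\Bn$, with $\rho<1/p'$, and $u=\infty$
elsewhere. Let $v=(1+|z|)^\eta e^{-\alpha|z|^\ell}$ and
\[
b:=\theta+2\rho-\frac2{p'}+\frac1{q'}
+\frac2\ell\Bigl(\eta-n+\frac{2n}q\Bigr).
\]
Then $M_j\simeq\jb j^b$, and $P_\alpha:L^p_u\to L^q_v$ is bounded if and
only if either $b<-1/t$, or $b=-1/t$ and $p\le q$.
\end{cor}

Taking $p=q<2$ and $b=0$, we see that the monomial condition
$\sup_kD(k)<\infty$, the analogue of the criterion of \cite{RW}, is not
sufficient when $u\ne v$.

For exceptional pairs we give no closed formula for the norm of $X_{p,q}$
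on general sequences. By Theorem \ref{thm:X}(iii), such a formula would
compute the constant $\Lambda_{p'}(E)$ of every finite set of integers
(see \cite{Ru1,Bou} for that problem). The next result shows that every
solution of the radial two-weight problem has to contain this norm.

\begin{prop}\label{prop:real}
Let $(p,q)$ be exceptional and let $a\ge0$ be a nonzero finitely
supported sequence. Let $\chi_x$ be the characteristic function of the
shell $(1-\eps)x<|z|<x$, let $x_j:=\exp((\log m)'(j^2))$, and put
\[
\tu:=\frac{\chi_1}{\|\chi_1\|_{L^{p'}}},\qquad
v:=\sum_j\frac{a_j\,m(j^2)}{\jb j^\theta x_j^{j^2}}\,
\frac{\chi_{x_j}}{\|\chi_{x_j}\|_{L^q}}.
\]
Then $\|P_\alpha\|\simeq\|a\|_{X_{p,q}}$ for all sufficiently small
$\eps>0$, with constants independent of $a$.
\end{prop}

To prove Theorem \ref{thm:main} we cut the Taylor series of the kernel at
the squares. On an interval of $\cB$ the weight $\tu$ acts as if it were
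carried by a single sphere, and the same is true of $v$ on an interval of
$\cA$. Where both things happen, the sequence $M$ has a Gaussian profile.
Hence, wherever the two partitions overlap, the shorter interval behaves
as a single block.

Block decompositions adapted to a radial weight appear in the work of
Lusky \cite{Lus}. Partitions defined by the midpoint defect of the
moments are used in \cite{RW}, and Lemma \ref{lem:sep} below is a version
of Lemma 4 and estimate (2.5) of that paper. Random test functions are
used as in Luecking \cite{Lue} and in \cite{CFP}. The operators $S_j$ are
spherical analogues of those defining the $\frac12$-modulation spaces. In
the Euclidean setting and for power weights, indices such as $1/t$ and
estimates like those of Theorem \ref{thm:X}(i), (ii) are known; see
\cite{TW,Ka}.

Section \ref{sec:prelim} collects estimates for multipliers on the
sphere. Theorems \ref{thm:X} and \ref{thm:main} are proved in Sections
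\ref{sec:X} and \ref{sec:main}, and the remaining statements in Section
\ref{sec:cor}.

\medskip
{\bf Notations:} $p'$ is the exponent conjugate to $p$, $\|\cdot\|_p$ is
the norm of $L^p(\sigma)$, and $z\overline w=\sum z_i\overline w_i$. For
$E\subset\N$, $|E|$ is its cardinality and $\one_E$ its characteristic
function. Radial functions are also regarded as functions on
$(0,\infty)$. We put $d\mu(x)=2nx^{2n-1}dx$ and $F_x(\z)=F(x\z)$, so that
$dV=d\mu\,d\sigma$. Sequences are extended by zero to negative indices,
and $(\tau^ha)_j=a_{j-h}$. We write $\lesssim$ and $\simeq$ for one- and
two-sided estimates up to constants. Except in the proofs of the three
corollaries, these constants never depend on $u$ or $v$.

\section{The Bergman kernel and multipliers on the sphere}
\label{sec:prelim}

\subsection{The Bergman kernel}\quad\par

The projection $\Pi_k$ has kernel $d_k(\z\overline\xi)^k$, where
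$d_k=\binom{k+n-1}{n-1}$. Hence the Bergman kernel is
$K_\alpha(z,w)=\sum_kd_k(z\overline w)^k/m(k)$. Since
$m(k)=\frac n\ell\alpha^{-(k+n)/\ell}\Gamma(\frac{k+n}\ell)$, the
function $\Phi:=\log m$ satisfies
\begin{equation}\label{eq:Phi}
\Phi''(k)\simeq(1+k)^{-1}\qquad(k\ge0).
\end{equation}
The operator $TF:=vP_\alpha(F/u)$ is given by
\begin{equation}\label{eq:T}
TF(x\z)=v(x)\sum_k\frac{x^k}{m(k)}\int_0^\infty
y^k\,\Pi_kF_y(\z)\,\tu(y)\,d\mu(y).
\end{equation}
Thus $\|P_\alpha\|$ is the supremum of $|\int TF\,\overline G\,dV|$ over
the $F$ and $G$ in the unit balls of $L^p$ and $L^{q'}$ for which $\tu F$
and $vG$ are bounded with compact support. In particular, the problem is
invariant under the symmetry
\begin{equation}\label{eq:sym}
(p,q,\tu,v)\longleftrightarrow(q',p',v,\tu),
\end{equation}
which interchanges the two terms of \eqref{eq:crit}.

\subsection{Multipliers}\quad\par

We write $\phi(\Pi)=\sum_k\phi(k)\Pi_k$.

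\begin{lem}\label{lem:mult}
Let $k_0\ge0$, $1\le L\lesssim1+k_0$ and $R=L(1+k_0)^{n-1}$. Suppose that
$\phi:\Z\to\C$ vanishes outside $[k_0,k_0+L]$ and that its differences of
order $i$ are $O(L^{-i})$ for $i=0,1,2$. Then
$\Psi(\lambda)=\sum_k\phi(k)d_k\lambda^k$ satisfies
\begin{equation}\label{eq:ker}
|\Psi(\lambda)|\lesssim R\,|\lambda|^{k_0}(1+L|1-\lambda|)^{-2}
\qquad(|\lambda|\le1).
\end{equation}
For $1\le p,q\le\infty$ and $\xi\in\Sn$ we have
\[
\|\Psi(\cdot\,\overline\xi)\|_p\lesssim R^{1/p'},\qquad
\|\phi(\Pi)f\|_q\lesssim R^{(1/p-1/q)_+}\|f\|_p .
\]
\end{lem}

\begin{proof}
The polynomials $\Psi$ and $L^2(1-\lambda)^2\Psi$ have $O(L)$ nonzero
coefficients, all of size $O((1+k_0)^{n-1})$ and of index at least
$k_0$. This gives \eqref{eq:ker}. Now integrate over each circle
$\{e^{ix}\z\}$, using $|1-\varrho e^{ix}|\gtrsim|x|$ for
$0\le\varrho\le1$, $|x|\le\pi$. Since
$\int|\z_1|^{k_0}d\sigma\simeq(1+k_0)^{1-n}$, we get
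$\|\Psi(\cdot\,\overline\xi)\|_1\lesssim1$. The inequalities of H\"older
and Young complete the proof.
\end{proof}

We say that $\phi$ is \emph{adapted to $j$} if the lemma applies to it,
with uniform constants, for some $L\simeq\jb j$ and
$1+k_0\simeq\jb j^2$. Then $R\simeq\jb j^{2n-1}$. The symbol
$\psi_j(k)=\psi(\sqrt k-j)$ of $S_j$ is adapted to $j$. So is a slightly
wider cut-off equal to $1$ on its support, whence
\begin{equation}\label{eq:bern}
s_j(f)\lesssim\|S_jf\|_{\min(p,q)}\lesssim\|f\|_p .
\end{equation}
By orthogonality for $p=2$, and interpolation with $p=1$ and $p=\infty$,
\begin{equation}\label{eq:HY}
\bigl\|\{\|S_jf\|_p\}_j\bigr\|_{\ell^{\max(p,p')}}\lesssim\|f\|_p .
\end{equation}
Let $\Psi_j(\z\overline\xi)$ be the kernel of $S_j$. There is $c_0>0$
such that
\begin{equation}\label{eq:low}
|\Psi_j(\z\overline\xi)|\gtrsim\jb j^{2n-1}
\qquad(|\z-\xi|\le c_0/\jb j).
\end{equation}
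Indeed, $\lambda=\z\overline\xi$ satisfies
$1-|\lambda|\le c_0^2\jb j^{-2}$ and $|\arg\lambda|\lesssim c_0/\jb j$.
So for $k$ in the support of $\psi_j$ the powers $\lambda^k$ have modulus
$\simeq1$, and their arguments differ by $O(c_0)$. In particular,
$\|\Psi_j(\cdot\,\overline\xi)\|_q\gtrsim\jb j^{(2n-1)/q'}$.

We also fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and
$\sum_{i\in\Z}\chi(x-i)=1$.

\subsection{Three classical tools}\quad\par

By the theorem of Ryll and Wojtaszczyk \cite{RyW}, there are
$h_k\in\mathcal H_k$ with $\|h_k\|_\infty=1$ and $\|h_k\|_2\gtrsim1$.
Thus $\|h_k\|_p\simeq1$ for all $p$.

For $1<p<\infty$ the Szeg\H o projection $\sum_k\Pi_k$ is bounded on
$L^p(\sigma)$ \cite[Chapter 6]{Ru2}. Applying the Littlewood--Paley
theorem \cite[Chapter XV]{Zy} on each circle $\{e^{ix}\z\}$, we obtain
\begin{equation}\label{eq:LP}
\Bigl\|\Bigl(\sum_{\nu\ge1}|f^{[\nu]}|^2\Bigr)^{1/2}\Bigr\|_p
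\lesssim\|f\|_p,\qquad
f^{[\nu]}:=\sum_{4^{\nu-1}\le k<4^{\nu+2}}\Pi_kf .
\end{equation}

Finally, let $\eps_i$ be independent random signs. Then
$\E\|\sum\eps_if_i\|\ge\max_i\|f_i\|$ for every seminorm, and
\begin{equation}\label{eq:type}
\E\Bigl\|\sum\eps_if_i\Bigr\|_p
\le\Bigl\|\Bigl(\sum|f_i|^2\Bigr)^{1/2}\Bigr\|_p
\le\Bigl(\sum\|f_i\|_p^p\Bigr)^{1/p}\qquad(1\le p\le2).
\end{equation}
For a random function $f$, Minkowski's inequality gives
\begin{equation}\label{eq:rand}
\|\{a_j\,\E s_j(f)\}\|_{\ell^q}\le\|a\|_{X_{p,q}}\,\E\|f\|_p .
\end{equation}

\section{Proof of Theorem \ref{thm:X}}\label{sec:X}

Write $X=X_{p,q}$. The norm $\|a\|_X$ increases with $|a|$, and it is the
supremum of the norms of the finite truncations of $a$.

\subsection{Lower estimates}

\begin{lem}\label{lem:lower}
We have $\|\one_{\{j\}}\|_X\simeq1$. If $(p,q)$ is exceptional, then
\begin{equation}\label{eq:lower}
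\|\one_J\|_X\gtrsim|J|^{1/t}\qquad\text{and}\qquad
\bigl\|\{\|a\one_{E_i}\|_X\}_i\bigr\|_{\ell^r}\lesssim\|a\|_X
\end{equation}
for every finite interval $J$ and every family of disjoint sets $E_i$.
\end{lem}

\begin{proof}
The upper bound for $\|\one_{\{j\}}\|_X$ is \eqref{eq:bern}. For the
lower bound take $f=h_{j^2}$ if $q\le p$. If $p<q$, take
$f=\Psi(\cdot\,\overline\xi)$, with $\phi$ adapted to $j$ and equal to
$1$ on the support of $\psi_j$. Then
$S_jf=\Psi_j(\cdot\,\overline\xi)$, and Lemma \ref{lem:mult} and
\eqref{eq:low} give $s_j(f)\gtrsim\|f\|_p$.

Now let $(p,q)$ be exceptional, so that $1/t=1/q-1/p'$. Replacing $J$ by
its upper half, we may assume that $J\subset[j_0,2j_0]$ with $j_0$ large.
Put $R_0=j_0^{2n-1}$. Choose $\phi$ as in Lemma \ref{lem:mult}, with
$k_0\simeq j_0^2$ and $L\simeq|J|j_0$, equal to $1$ on the supports of
all $\psi_j$, $j\in J$. The functions $f_\xi=\Psi(\cdot\,\overline\xi)$
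satisfy $\|f_\xi\|_p\lesssim(|J|R_0)^{1/p'}$ and
$S_jf_\xi=\Psi_j(\cdot\,\overline\xi)$ for $j\in J$. If $p\le q$, then
$s_j(f_\xi)\gtrsim R_0^{1/p'}$ and the first estimate follows. If $q<p$,
let $f=\sum\eps_\xi f_\xi$, where $\xi$ runs over a $c_0/\jb{2j_0}$-net
of $\Sn$ with $\simeq R_0$ points. Then
$\E\|f\|_p\lesssim R_0|J|^{1/p'}$ by \eqref{eq:type}, while
$\E|S_jf|\gtrsim R_0$ on all of $\Sn$ by \eqref{eq:low}. Now apply
\eqref{eq:rand}.

For the second estimate, apply \eqref{eq:rand} to
$f=\sum\eps_ic_if_i$ and take the supremum over $\|f_i\|_p\le1$. This
gives
$\|\{c_i\|a\one_{E_i}\|_X\}\|_{\ell^q}\le\|a\|_X\|c\|_{\ell^p}$, and the
space of multipliers from $\ell^p$ to $\ell^q$ is $\ell^r$.
\end{proof}

\subsection{Proof of assertion (i)}\quad\par

If $p=1$, then $t=q$, and $\|a\|_X\lesssim\|a\|_{\ell^q}$ by
\eqref{eq:bern}. For the converse let $f$ tend to a point mass and use
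\eqref{eq:low}.

If $p>1$ and $q\ge\max(2,p')$, then $t=\infty$. By \eqref{eq:bern}, and
by \eqref{eq:HY} with the exponent $\min(p,q)$, we have
$\|\{s_j(f)\}\|_{\ell^q}\lesssim\|f\|_p$. With Lemma \ref{lem:lower} this
gives $X=\ell^\infty$.

In the remaining case $q<2\le p$ and $1/t=1/q-1/2$. Here
$s_j(f)\le\|S_jf\|_2$, so $\|a\|_X\lesssim\|a\|_{\ell^t}$ by H\"older's
inequality. Conversely, since $S_jh_{j^2}=h_{j^2}$, pairing with bounded
functions shows that
\[
\Bigl\|\sum\eps_ja_jc_jh_{j^2}\Bigr\|_1\le\|a\|_X\|c\|_{\ell^{q'}}.
\]
By the inequalities of Khinchine and Minkowski, the mean of the left side
is $\gtrsim\|\{a_jc_j\}\|_{\ell^2}$. Hence
$\|a\|_{\ell^t}\lesssim\|a\|_X$.\qed

\subsection{Proof of assertion (ii)}\quad\par

We need an inequality of Hardy--Littlewood--Paley type. The proof follows
the classical interpolation scheme \cite[Chapter XII]{Zy}.

\begin{lem}\label{lem:paley}
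Let $1<p<2$, $j^*\in\N$ and $\omega_j=1+\min(j,|j-j^*|)$. Then,
uniformly in $j^*$,
\[
\sum_j\omega_j^{p-2}\|S_jf\|_p^p\lesssim\|f\|_p^p .
\]
\end{lem}

\begin{proof}
Applying the Szeg\H o projection and integrating over circles, we reduce
to $n=1$. Give $\N\times\mathbb T$ the measure $\omega_j^{-2}\,dx$. The
map $f\mapsto\omega_jS_jf(x)$ is bounded on $L^2$. By Marcinkiewicz's
theorem it is enough to show that the set of $(j,x)$ with
$\omega_j|S_jf(x)|>\lambda$ has measure $\lesssim\|f\|_1/\lambda$.

For $j^*/2\le j\le2j^*$, \eqref{eq:ker} gives a common majorant $g$ of
the functions $|S_jf|$ with $\|g\|_1\lesssim\|f\|_1$. Since $\omega$
takes each value at most three times,
$\sum_{\omega_j>\lambda/g(x)}\omega_j^{-2}\lesssim g(x)/\lambda$. This
settles these indices.

For the other indices $\omega_j\simeq\jb j$. By \eqref{eq:ker},
\[
|S_jf(x)|\lesssim\sum_{i\ge0}4^{-i}\jb j
\int_{|y-x|\le2^i/\jb j}|f(y)|\,dy .
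\]
So $\omega_j|S_jf(x)|>\lambda$ implies that, for some $i\ge0$,
\begin{equation}\label{eq:arc}
\int_{|y-x|\le2^i/\jb j}|f(y)|\,dy>c\,\lambda\,2^{3i/2}\jb j^{-2}.
\end{equation}
Fix $i$. Among the arcs in \eqref{eq:arc} select, in order of increasing
$j$, a maximal disjoint family, with parameters $(j_\nu,x_\nu)$. Every
$(j,x)$ satisfying \eqref{eq:arc} has $j\ge j_\nu$ and
$|x-x_\nu|\le2^{i+1}/\jb{j_\nu}$ for some $\nu$. These pairs therefore
have measure
$\lesssim\sum_\nu2^i\jb{j_\nu}^{-2}\lesssim2^{-i/2}\|f\|_1/\lambda$, and
we sum over $i$.
\end{proof}

Let $a_j=\jb j^bg_j$, let $j^*$ be a point where $g$ is largest, and put
$Y(a)=\|\{\omega_j^{1/t-1/r}a_j\}\|_{\ell^r}$. Note that $r>t$. We first
show that
\begin{equation}\label{eq:Y}
\|a\|_X+\|a\|_{\ell^{t,r}}\lesssim Y(a).
\end{equation}
By definition
$\|a\|_{\ell^{t,r}}=\|\{\jb j^{1/t-1/r}a_j^*\}\|_{\ell^r}$, where $a^*$
is the decreasing rearrangement. The increasing rearrangement of $\omega$
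is at least $\jb j/3$, so the rearrangement inequality gives the bound
for this norm. Next, Lemma \ref{lem:paley}, \eqref{eq:bern} and
\eqref{eq:HY} yield
\[
\|\{\omega_j^{1-2/p}s_j(f)\}\|_{\ell^p}\lesssim\|f\|_p,\qquad
\|\{s_j(f)\}\|_{\ell^{p'}}\lesssim\|f\|_p .
\]
If $q\le p$, then $1/t-1/r=2/p-1$, and \eqref{eq:Y} follows from the
first bound and H\"older's inequality. If $p<q<p'$, then $r=\infty$, and
H\"older's inequality between the two bounds gives
$\|\{\omega_j^{-1/t}s_j(f)\}\|_{\ell^q}\lesssim\|f\|_p$. This again
proves \eqref{eq:Y}.

For the converse, take a Whitney decomposition of $\N$ into intervals
$J$, one of which is $\{j^*\}$, with $\omega_j\simeq|J|$ on $J$. Let $J'$
be the neighbour of $J$ in the direction of $j^*$, with
$\{j^*\}'=\{j^*\}$. Then $|J'|\simeq|J|$, and $\jb j$ is essentially
constant on $J\cup J'$ because $\omega_j\le\jb j$. By unimodality,
$\max_Ja\lesssim\min_{J'}a$. Hence, by \eqref{eq:lower},
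\[
Y(a)\lesssim\bigl\|\{|J|^{1/t}\min\nolimits_Ja\}_J\bigr\|_{\ell^r}
\lesssim\bigl\|\{\|a\one_J\|_X\}_J\bigr\|_{\ell^r}\lesssim\|a\|_X .
\]
The norm of $\ell^{t,r}$ also satisfies \eqref{eq:lower}. This is clear
if $r=\infty$, and otherwise it follows from $r>t$ and
$\|a\|_{\ell^{t,r}}^r\simeq\int_0^\infty\lambda^{r-1}
|\{|a|>\lambda\}|^{r/t}d\lambda$. So the same argument gives
$Y(a)\lesssim\|a\|_{\ell^{t,r}}$.\qed

\subsection{Proof of assertion (iii)}\quad\par

For $\nu\ge5$ we have $s_{2^\nu}(f)\lesssim\|f^{[\nu]}\|_p$. As $p<2$,
\eqref{eq:LP} and Minkowski's inequality give
$\sum_{\nu\ge5}s_{2^\nu}(f)^2\lesssim\|f\|_p^2$. Thus
$\|\one_E\|_X\lesssim|E|^{(1/q-1/2)_+}$ for
$E\subset\{2^\nu:\nu\ge5\}$. Since $(1/q-1/2)_+<1/t$, comparison with
\eqref{eq:lower} proves the first claim.

Let $n=1$ and $q=2$, so that $\theta=1/2-1/p'$. By duality,
$N^\theta\|\one_{N+E}\|_X$ is comparable to the supremum of $\|g\|_{p'}$
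over the functions $g=\sum_{\nu\in E}S_{N+\nu}g_\nu$ with
$\sum\|g_\nu\|_2^2\le1$. Since $\nu^2\le N$, we can write
$S_{N+\nu}g_\nu(e^{ix})=e^{i(N^2+2N\nu)x}G_\nu(x)$, where $G_\nu$ is a
trigonometric polynomial of degree $O(N)$. Reproducing $G_\nu$ with a de
la Vall\'ee Poussin kernel, we get
\[
|g(e^{ix})|^{p'}\lesssim\int_{\mathbb T}\frac N{(1+N|x-y|)^2}
\Bigl|\sum_{\nu\in E}e^{2iN\nu x}G_\nu(y)\Bigr|^{p'}dy .
\]
The last sum has period $\pi/N$ in $x$. Integrating in $x$, and then
using Minkowski's inequality and Lemma \ref{lem:mult}, we obtain
\[
\|g\|_{p'}\lesssim\Lambda_{p'}(E)
\Bigl(\sum\|G_\nu\|_{p'}^2\Bigr)^{1/2}\lesssim\Lambda_{p'}(E)N^\theta .
\]
Conversely, let $\|c\|_{\ell^2}=1$ and
$g_\nu(\z)=c_\nu(N+1)^{-1/2}\z^{N^2+2N\nu}\sum_{k=0}^N\z^k$. Then
$S_{N+\nu}g_\nu=g_\nu$, and $|\sum_{k=0}^Ne^{ikx}|\gtrsim N$ on the full
period $|x|\le\pi/(2N)$. Therefore
$\|g\|_{p'}\gtrsim N^\theta\|\sum c_\nu e^{i\nu x}\|_{p'}$.\qed

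\subsection{Translations}\quad\par

The proof of Theorem \ref{thm:main} needs one more property of $X$.

\begin{prop}\label{prop:shift}
The translations $\tau^{\pm1}$ are bounded on $X_{p,q}$ for all
$1\le p,q\le\infty$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:X}(i) we may assume that $1<p<2$. We must bound
$\|\{a_js_{j\pm1}(f)\}\|_{\ell^q}$ by $C\|a\|_X\|f\|_p$. By Lemma
\ref{lem:lower} we may take $a$ finitely supported in $j\ge2^5$. For
$2^\nu\le j<2^{\nu+1}$ and $|i|\le14$, let $S_j^i$ be the multiplier with
symbol $\psi_j(k-i2^\nu)$. Then $S_j^if=S_j^if^{[\nu]}$, and
\[
\psi_{j\pm1}(k)=\sum_{|i|\le14}
\Bigl[\psi_{j\pm1}(k)\,\chi\bigl(2^{-\nu}(k-j^2)-i\bigr)\Bigr]
\psi_j(k-i2^\nu).
\]
The factors in brackets are adapted to $j$, so
$\|S_{j\pm1}f\|_q\lesssim\sum_i\|S_j^if\|_q$. By \eqref{eq:rand} it now
suffices to find, for each fixed $i$, a random function $g$ such that
\begin{equation}\label{eq:g}
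\E\|g\|_p\lesssim\|f\|_p,\qquad
\|S_j^if\|_q\lesssim\E\|S_jg\|_q\quad(j\in\operatorname{supp}a).
\end{equation}

Let $N_\nu=|i|2^\nu$ and $H_\nu=\eps_\nu\,h_{N_\nu}\circ U_\nu$, where
the signs $\eps_\nu$ and the Haar distributed unitary maps $U_\nu$ are
all independent. Then $\E H_\nu(\z)\overline{H_{\nu'}(\xi)}=0$ for
$\nu\ne\nu'$, and
\[
\E H_\nu(\z)\overline{H_\nu(\xi)}=c_\nu(\z\overline\xi)^{N_\nu},
\qquad c_\nu=\|h_{N_\nu}\|_2^2\simeq1 .
\]
Indeed, as a function of $\z$ the left side belongs to
$\mathcal H_{N_\nu}$, is invariant under the unitary maps fixing $\xi$,
and equals $c_\nu$ at $\xi$.

If $i\le0$, take $g=\sum_\nu H_\nu f^{[\nu]}$, summing over the finitely
many relevant $\nu$. Multiplication by $H_\nu$ raises the degrees by
$N_\nu$, so $\E[\overline{H_\nu}S_jg]=c_\nu S_j^if$ for
$2^\nu\le j<2^{\nu+1}$. If $i>0$, take
$g=\sum_\nu\overline{H_\nu}f^{[\nu]}$. Then
\[
\E[H_\nu S_jg]=c_\nu\sum_k\psi_j(k-N_\nu)\frac{d_{k-N_\nu}}{d_k}\Pi_kf,
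\]
and the factor $d_{k-N_\nu}/d_k$ is removed by a multiplier adapted to
$j$. In both cases $|H_\nu|\le1$ gives the second estimate in
\eqref{eq:g}. The first follows from \eqref{eq:type} and \eqref{eq:LP}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The moments and the two partitions}

\begin{lem}\label{lem:mon}
Suppose that $\|P_\alpha\|<\infty$. Then all moments are finite and
$D(k)\lesssim\|P_\alpha\|$ for $k\in\N$. For every $f\in L^p_u$ the
integral defining $P_\alpha f(z)$ converges absolutely at almost every
$z$ with $v(z)>0$, and
$\|P_\alpha f\|_{L^q_v}\le\|P_\alpha\|\,\|f\|_{L^p_u}$.
\end{lem}

\begin{proof}
Test \eqref{eq:T} on $F(y\xi)=\varphi(y)h_k(\xi)$, with $\tu\varphi$
bounded and compactly supported, and take the supremum over
$\|\varphi\|_{L^p(\mu)}\le1$. This gives
$A(k)B(k)\lesssim\|P_\alpha\|\,m(k)$ for $k\in\N$. No moment vanishes, so
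these moments are finite, and then so are those of real order. Let
$x_0=\lim A(k)^{1/k}$. Then $v=0$ a.e.\ on $\{|z|\ge x_0\}$, and
$\sum_kd_kx^kB(k)/m(k)<\infty$ for $x<x_0$. H\"older's inequality now
gives the absolute convergence. The last assertion follows by truncation,
dominated convergence and Fatou's lemma.
\end{proof}

From now on the moments are finite. The facts below are stated for $B$,
and by \eqref{eq:sym} they hold for $A$ as well. The function $\log B$ is
convex and continuous on $[0,\infty)$. For $Q=[k,k']$ we write
$\delta_B(Q)=\delta_B(k,k')$, and we have
\begin{equation}\label{eq:tent}
\delta_B(Q)=\int\operatorname{dist}(\kappa,\R\setminus Q)\,
d(\log B)'(\kappa).
\end{equation}
Thus $\delta_B$ increases with $Q$ and is superadditive on adjacent
intervals. If $L$ is a supporting line of $\log B$ at the midpoint of
$Q$, then
\begin{equation}\label{eq:flat}
0\le\log B-L\le\delta_B(Q)\quad\text{on }Q.
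\end{equation}
We call $\kappa_1<\kappa_2<\cdots$ \emph{$B$-separated} if
$\delta_B(\kappa_\nu,\kappa_{\nu+1})\ge4$ for all $\nu$. Number the
intervals of $\cB$ from left to right. By superadditivity, points chosen
in the intervals $[(\min I)^2,(\sup I)^2]$, at most one for each $I$, are
$B$-separated provided that the numbers of the intervals used are
congruent modulo $5$.

Put $u_k(y)=y^k\tu(y)/B(k)$ and $v_k(x)=x^kv(x)/A(k)$. For $I\in\cB$ and
$J\in\cA$ put $u_I=\sup_{j\in I}u_{j^2}$ and $v_J=\sup_{j\in J}v_{j^2}$.

\begin{lem}\label{lem:sep}\quad
\begin{enumerate}
\item If $\kappa_1<\dots<\kappa_N$ are $B$-separated, there are functions
$\varphi_\nu\ge0$, carried by disjoint sets, with
$\|\varphi_\nu\|_{L^p(\mu)}\le1$ and
$\int u_{\kappa_\nu}\varphi_\nu\,d\mu\ge1/2$.
\item For $h\ge0$ we have
$\|\{\int u_Ih\,d\mu\}_{I\in\cB}\|_{\ell^p}\lesssim\|h\|_{L^p(\mu)}$.
\end{enumerate}
\end{lem}

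\begin{proof}
Split $(0,\infty)$ into sets $E_i$ on which $u_{\kappa_i}$ is the largest
of the functions $u_{\kappa_\nu}$. Then
\[
\|u_{\kappa_\nu}\|_{L^{p'}(E_i,\mu)}
\le\|(u_{\kappa_\nu}u_{\kappa_i})^{1/2}\|_{L^{p'}(\mu)}
=e^{-\delta_B(\kappa_\nu,\kappa_i)/2}\le e^{-2|i-\nu|}.
\]
Hence $\|u_{\kappa_\nu}\|_{L^{p'}(E_\nu,\mu)}\ge1-2/(e^2-1)>1/2$, which
gives (i). We also get
\[
\int u_{\kappa_\nu}h\,d\mu\le\sum_ie^{-2|i-\nu|}\|h\|_{L^p(E_i,\mu)},
\]
and the $\ell^p$ norm in $\nu$ of the right side is at most
$2\|h\|_{L^p(\mu)}$. To prove (ii), truncate the partition at a finite
index. If $I=[i,i']$, then $u_I\le e\max(u_{i^2},u_{i'^2})$ by
\eqref{eq:flat}. The squares of the left endpoints form five
$B$-separated families, and so do those of the right endpoints. Applying
the last bound to these families proves (ii).
\end{proof}

\begin{lem}\label{lem:cell}
There is $c>0$ with the following property. If $C$ is a nonempty finite
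interval contained in $I\cap J$, where $I\in\cB$ and $J\in\cA$, then for
some $j_C\in C$
\[
M_j\lesssim e^{-c(j-j_C)^2}M_{j_C}\qquad(j\in C).
\]
\end{lem}

\begin{proof}
By \eqref{eq:flat}, $\log M_j=H(j^2)+O(1)$ on $C$, where
$H(k)=L(k)-\Phi(k)+\frac\theta2\log(1+k)$ and $L$ is affine. By
\eqref{eq:Phi}, $-H''(k)\gtrsim(1+k)^{-1}$. Let $j_C$ maximize $H(j^2)$
on $C$. Given $j\in C\setminus\{j_C\}$, let $i=j_C\pm1$ lie on the same
side of $j_C$ as $j$. By concavity $H'(i^2)(j^2-i^2)\le0$, so Taylor's
formula gives
\[
H(j_C^2)-H(j^2)\ge H(i^2)-H(j^2)
\gtrsim\frac{(j^2-i^2)^2}{1+\max(i,j)^2}\gtrsim(j-i)^2.\qedhere
\]
\end{proof}

The sets $I^\circ$, $I\in\cB$, and $J^\circ$, $J\in\cA$, cover $\N$. Each
of them is an interval, possibly empty, because an interval longer than
$I$ meets $I$ in an initial or a final segment. Moreover,
\begin{equation}\label{eq:two}
\text{each $J\in\cA$ meets at most two of the sets $I^\circ$, $I\in\cB$.}
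\end{equation}
Indeed, if it met three, the middle interval $I$ would be a finite proper
subset of $J$, and $I^\circ$ would be empty.

Define $[a]$ for any sequence $a$ as in \eqref{eq:crit}.

\begin{lem}\label{lem:shift}
There is $C_0\ge1$, independent of the weights, such that
$[\tau^{\pm1}a]\le C_0[a]$.
\end{lem}

\begin{proof}
By symmetry we consider the first term of \eqref{eq:crit}. If $I^\circ$
is not empty, let $j(I)$ be the integer adjacent to it which the
translation moves into $I^\circ$, when there is one. By Proposition
\ref{prop:shift} and Lemma \ref{lem:lower},
\[
\|(\tau^{\pm1}a)\one_{I^\circ}\|_{X_{p,q}}
\lesssim\|a\one_{I^\circ}\|_{X_{p,q}}+|a_{j(I)}|.
\]
The points $j(I)$ are distinct. An interval of $\cB$ contains at most two
of them, and by \eqref{eq:two} an interval of $\cA$ contains at most
three. Both norms $X$ dominate the supremum norm, so
$\|\{a_{j(I)}\}_I\|_{\ell^r}\lesssim[a]$.
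\end{proof}

\subsection{Sufficiency of the condition}\quad\par

Put $\tilde s_j=\sum_{|i-j|\le2}s_i$, and let $\tilde s_j'$ be the same
quantity for the pair $(q',p')$.

\begin{lem}\label{lem:sphere}
For $\lambda>0$, $f\in L^p(\sigma)$ and $g\in L^{q'}(\sigma)$,
\[
\Bigl|\sum_k\frac{\lambda^k}{m(k)}\int\Pi_kf\,\overline g\,d\sigma\Bigr|
\lesssim\sum_j\frac{\jb j^\theta\lambda^{j^2}}{m(j^2)}
\min\bigl(\tilde s_j(f)\|g\|_{q'},\ \|f\|_p\,\tilde s_j'(g)\bigr).
\]
\end{lem}

\begin{proof}
Let $h(k)=k\log\lambda-\Phi(k)$,
$\phi_i(k)=\chi(\sqrt k-i)e^{h(k)}$ and
$\Sigma_i=\sum_{j\in\N,\,|j-i|\le2}e^{h(j^2)}$. We claim that
$\phi_i/\Sigma_i$ is adapted to $i$. For $i\le2$ this follows from
$\lambda^k\le\max(1,\lambda^{(i+1)^2})$, $0\le k\le(i+1)^2$. Let $i\ge3$
and $|\sqrt k-i|\le1$. The points $(i\pm2)^2$ lie on opposite sides of
$k$, at distances between $i$ and $7i$, and $|h''|\lesssim i^{-2}$
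between them. Hence $\Sigma_i\gtrsim e^{h(k)+i|h'(k)|}$. So the
derivative of order $\nu\le2$ of $e^h$ at $k$ is $O(i^{-\nu}\Sigma_i)$,
which proves the claim.

Since $\phi_i=\phi_i\psi_i$, Lemma \ref{lem:mult} gives
\[
\Bigl|\int\phi_i(\Pi)f\,\overline g\,d\sigma\Bigr|\lesssim
\Sigma_i\min\bigl(\|S_if\|_q\|g\|_{q'},\ \|f\|_p\|S_ig\|_{p'}\bigr).
\]
Sum over $i\in\N$ and interchange the sums in $i$ and $j$.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{thm:main}]
By \eqref{eq:T} and Lemma \ref{lem:sphere} with $\lambda=xy$, the
quantity $|\int TF\,\overline G\,dV|$ is at most a constant times
\[
\sum_jM_j\iint v_{j^2}(x)u_{j^2}(y)
\min\bigl(\tilde s_j(F_y)\|G_x\|_{q'},\ \|F_y\|_p\,\tilde s_j'(G_x)\bigr)
\,d\mu(x)\,d\mu(y).
\]
By \eqref{eq:sym} it suffices to bound, uniformly in $N$, the part
$\mathcal S$ of this sum in which $j\le N$ and
$j\in\bigcup_{I\in\cB}I^\circ$. For this part we use the first entry of
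the minimum.

Fix $I\in\cB$, and let $C$ run over the nonempty sets
$I^\circ\cap J\cap[0,N]$, $J\in\cA$. By Proposition \ref{prop:shift}, the
norm of $\tau^h$ on $X_{p,q}$ grows at most exponentially in $|h|$. So
Lemma \ref{lem:cell} gives, with some $c'>0$,
\begin{align*}
\Bigl\|\Bigl\{\sum_{j\in C}M_j\tilde s_j(f)\Bigr\}_C\Bigr\|_{\ell^q}
&\lesssim\sum_{h\in\Z}e^{-c'h^2}
\bigl\|\{M_{j_C}s_{j_C+h}(f)\}_C\bigr\|_{\ell^q}\\
&\lesssim\|M\one_{I^\circ}\|_{X_{p,q}}\|f\|_p .
\end{align*}
Put $\mathsf f_I=\int u_I(y)\|F_y\|_p\,d\mu(y)$ and
$\mathsf g_J=\int v_J(x)\|G_x\|_{q'}\,d\mu(x)$. H\"older's inequality in
$J$ yields
\[
\mathcal S\lesssim\sum_{I\in\cB}\|M\one_{I^\circ}\|_{X_{p,q}}\,
\mathsf f_I\,
\bigl\|\{\mathsf g_J:J\cap I^\circ\ne\emptyset\}\bigr\|_{\ell^{q'}} .
\]
Since $\frac1r+\frac1p+\frac1{q'}\ge1$, H\"older's inequality in $I$,
\eqref{eq:two} and Lemma \ref{lem:sep}(ii) give
\[
\mathcal S\lesssim[M]\,\|\mathsf f\|_{\ell^p}\|\mathsf g\|_{\ell^{q'}}
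\lesssim[M]\,\|F\|_{L^p}\|G\|_{L^{q'}}.\qedhere
\]
\end{proof}

\subsection{Necessity of the condition}\quad\par

Assume that $\|P_\alpha\|<\infty$. The function $D$ may vary greatly
between two consecutive squares. We first pass to indices near which it
does not, by a selection in the spirit of Ekeland's variational
principle. Let $K=4C_0$, and let $\cD$ be the set of those $j$ for which
\[
M_i\le K^{|i-j|}M_j\qquad\text{for all }i\in\N .
\]
Put $Q_j=[j^2-10j,j^2+10j]$.

\begin{lem}\label{lem:dom}\quad
\begin{enumerate}
\item $[M]\le2[M\one_\cD]$.
\item $|\cD\cap I\cap J|\lesssim1$ for all $I\in\cB$ and $J\in\cA$.
\item If $j\in\cD$ and $j\ge20$, then $D\simeq D(j^2)$ on $Q_j$ and
$\delta_A(Q_j)+\delta_B(Q_j)\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:mon}, $M$ grows at most polynomially. So for each $i$
the sequence $K^{-|i-j|}M_j$ attains its maximum at some $j$, and
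$j\in\cD$ by the triangle inequality. Thus
$M\le\sum_{h\in\Z}K^{-|h|}\tau^h(M\one_\cD)$, and (i) follows from Lemma
\ref{lem:shift}.

If $C$ is as in Lemma \ref{lem:cell} and $j\in\cD\cap C$, then
$1\lesssim K^{|j-j_C|}e^{-c(j-j_C)^2}$. Hence $|j-j_C|\lesssim1$, which
proves (ii).

For (iii), note that $Q_j\subset[(j-6)^2,(j+6)^2]$. On the larger
interval $\Phi$ is affine up to $O(1)$, so $\log D$ is convex up to
$O(1)$. At its endpoints $D\lesssim D(j^2)$, because $j\in\cD$. Therefore
$D\lesssim D(j^2)$ on $Q_j$. The reverse bound follows from
$D(k)D(2j^2-k)\gtrsim D(j^2)^2$. It follows that
$\log A+\log B=\log D+\Phi$ is affine on $Q_j$ up to $O(1)$, which gives
the last assertion.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{thm:main}]
By Lemma \ref{lem:dom}(i) and \eqref{eq:sym}, it is enough to bound the
first term of $[M\one_\cD]$. The indices $j<20$ are controlled by Lemma
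\ref{lem:mon}. By Lemma \ref{lem:dom}(ii) and \eqref{eq:two}, each
$J\in\cA$ contains a bounded number of points of
$\cD\cap\bigcup_{I\in\cB}I^\circ$. So the points $j\ge20$ of this set can
be split into a bounded number of sets $\cE$ with two properties: the
points $j^2$, $j\in\cE$, are $A$-separated, and the intervals $I\in\cB$
which meet $\cE$ have numbers congruent modulo $5$. We must prove that
\begin{equation}\label{eq:goal}
\bigl\|\{\|M\one_{\cE\cap I}\|_{X_{p,q}}\}_I\bigr\|_{\ell^r}
\lesssim\|P_\alpha\|,
\end{equation}
and we may assume that $\cE$ is finite. Below, $I$ runs over the
intervals of $\cB$ which meet $\cE$.

\emph{Step 1: radial test functions.} Let $j_-\le j_+$ be the extreme
points of $\cE\cap I$, and let $Q_I=[j_-^2-10j_-,\,j_+^2+10j_+]$. This
interval contains $Q_j$ for all $j\in\cE\cap I$, and its midpoint
$\kappa_I$ lies in $[j_-^2,j_+^2]$. The integrand of \eqref{eq:tent} for
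$Q_I$ is at most three times the sum of those for $Q_{j_-}$,
$[j_-^2,j_+^2]$ and $Q_{j_+}$. To see this, use $Q_{j_-}$ when
$\kappa\le j_-^2+5j_-$, use $Q_{j_+}$ when $\kappa\ge j_+^2-5j_+$, and
use the middle interval otherwise. Hence $\delta_B(Q_I)\lesssim1$, by
Lemma \ref{lem:dom}(iii).

The points $\kappa_I$ are $B$-separated. Let $\varphi_I$ be the functions
given by Lemma \ref{lem:sep}(i), and put
$B_I(k)=\int y^k\tu\,\varphi_I\,d\mu$. Then $B_I$ is log-convex,
$B_I\le B$, and $B_I(\kappa_I)\ge B(\kappa_I)/2$. So, for $k\in Q_I$,
\[
B(k)\ge B_I(k)\ge\frac{B_I(\kappa_I)^2}{B_I(2\kappa_I-k)}
\ge\frac{B(\kappa_I)^2}{4B(2\kappa_I-k)}
\ge\tfrac14e^{-\delta_B(Q_I)}B(k).
\]
In the same way we find functions $\gamma_j\ge0$, $j\in\cE$, carried by
disjoint sets, such that $\|\gamma_j\|_{L^{q'}(\mu)}\le1$ and
$A_j(k):=\int x^kv\,\gamma_j\,d\mu\simeq A(k)$ on $Q_j$.

\emph{Step 2: the resulting multipliers.} For $j\in\cE\cap I$ put
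$\lambda_j=A_jB_I/m$. By Step 1 and Lemma \ref{lem:dom}(iii),
$\lambda_j\simeq D(j^2)$ on $Q_j$. Let $L$ be the tangent line of $\Phi$
at $j^2$. The function $A_jB_Ie^{-L}$ is the Mellin transform of a
positive measure, and it is $\simeq D(j^2)$ on $Q_j$. It is therefore
holomorphic and $O(D(j^2))$ in the vertical strip over $Q_j$. By Cauchy's
estimates, its derivatives of order $i\le2$ are $O(j^{-i}D(j^2))$ on
$[j^2-5j,j^2+5j]$, an interval which contains the support of $\psi_j$. By
\eqref{eq:Phi}, the corresponding derivatives of $e^{L-\Phi}$ are
$O(j^{-i})$. Consequently $D(j^2)\psi_j/\lambda_j$ is adapted to $j$, and
\begin{equation}\label{eq:invert}
M_js_j(f)=D(j^2)\|S_jf\|_q\lesssim\|\lambda_j(\Pi)f\|_q
\end{equation}
for every polynomial $f$ in $\xi$ and $\overline\xi$.

\emph{Step 3: testing.} Take polynomials $f_I$ with $\|f_I\|_p\le1$,
numbers $c_I\ge0$, and
\[
F(y\xi)=\sum_I\eps_Ic_I\varphi_I(y)f_I(\xi).
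\]
Then $\|F\|_{L^p}\le\|c\|_{\ell^p}$. By \eqref{eq:T} and Lemma
\ref{lem:mon},
\[
g_j(\z):=\int TF(x\z)\gamma_j(x)\,d\mu(x)
=\sum_I\eps_Ic_I\,\Bigl(\frac{A_jB_I}m\Bigr)(\Pi)f_I(\z).
\]
The $\gamma_j$ are carried by disjoint sets, so H\"older's inequality
gives
\[
\bigl\|\{\|g_j\|_q\}_{j\in\cE}\bigr\|_{\ell^q}\le\|TF\|_{L^q}
\le\|P_\alpha\|\,\|c\|_{\ell^p}.
\]
On the other hand, \eqref{eq:invert} shows that for $j\in\cE\cap I$
\[
\E\|g_j\|_q\ge c_I\|\lambda_j(\Pi)f_I\|_q\gtrsim c_IM_js_j(f_I).
\]
The polynomials in the unit ball of $L^p(\sigma)$ are $L^1$-dense in that
ball, and each $s_j$ is continuous on $L^1(\sigma)$. Averaging over the
signs and taking the supremum over the $f_I$, we therefore obtain
\[
\bigl\|\{c_I\|M\one_{\cE\cap I}\|_{X_{p,q}}\}_I\bigr\|_{\ell^q}
\lesssim\|P_\alpha\|\,\|c\|_{\ell^p}.
\]
As $c$ is arbitrary, this is \eqref{eq:goal}.
\end{proof}

\section{Proofs of the corollaries and of Proposition \ref{prop:real}}
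\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:logc}]
We use the following theorem (see Borell \cite{Bo}): if $g\ge0$ is
log-concave and integrable on $(0,\infty)$, then
\[
\kappa\longmapsto\frac1{\Gamma(\kappa)}\int_0^\infty x^{\kappa-1}g(x)\,dx
\]
is log-concave on $(0,\infty)$.

We may assume that the moments are finite. For large $k$, a sufficiently
small ball about the origin contributes a negligible part of $A(k)$.
Hence $A(k)\simeq A_0(k):=\||z|^{k+\eta}e^{-W(|z|^\ell)}\|_{L^q}$. If
$q<\infty$, then
\[
A_0(k)^q=\frac{2n}\ell\int_0^\infty x^{\kappa-1}e^{-qW(x)}dx,\qquad
\kappa=\frac{q(k+\eta)+2n}\ell,
\]
so $A_0(k)/\Gamma(\kappa)^{1/q}$ is log-concave in $k$. Multiplying by
$q^{(k+\eta)/\ell}$ and letting $q\to\infty$, we see that for $q=\infty$
the function $A_0(k)(k+\eta)^{-(k+\eta)/\ell}$ is log-concave. In both
cases Stirling's formula gives $A(k)/m(k)\simeq k^bg(k)$ for large $k$,
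with $b\in\R$ and $g$ log-concave.

By \eqref{eq:flat}, there is therefore a $j_0$ such that each sequence
$M\one_{I^\circ\cap[j_0,N]}$, $I\in\cB$, is comparable to
$\jb j^{2b+\theta}$ times a unimodal sequence, uniformly in $I$ and $N$.
The same argument applies to the intervals of $\cA$. The indices $j<j_0$
do not affect the finiteness of \eqref{eq:crit}, so the result follows
from Theorems \ref{thm:main} and \ref{thm:X}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
For $k\ge1$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
A(k)\simeq\Bigl(\frac k{e\alpha_2\ell_2}\Bigr)^{\frac k{2\ell_2}}
k^{\frac{\eta+2n/q}{2\ell_2}-\frac1{2q}},\qquad
m(k)\simeq\Bigl(\frac k{e\alpha\ell}\Bigr)^{\frac k\ell}
k^{\frac n\ell-\frac12}.
\end{equation}
The formula for $B$ is that for $A$ with $(\alpha_2,\ell_2,\eta,q)$
replaced by $(\alpha_1,\ell_1,-\rho,p')$. Hence, for large $i\le j$, both
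$1+\delta_A(i^2,j^2)$ and $1+\delta_B(i^2,j^2)$ are $\gtrsim(j-i)^2$. So
the intervals of both partitions have bounded length, and
$[M]\simeq\|M\|_{\ell^r}$. Moreover,
\[
D(k)^2\simeq(k/e)^{k(\frac1{\ell_1}+\frac1{\ell_2}-\frac2\ell)}\,
c^{-k}\,k^{\frac1p-\frac1q-\Delta}.
\]
This settles every case except
$\frac1{\ell_1}+\frac1{\ell_2}=\frac2\ell$, $c=1$. In that case
$M_j\simeq\jb j^{\theta+\frac1p-\frac1q-\Delta}$, and $M\in\ell^r$ means
exactly that (ii) or (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Passing to an equivalent weight, we may take $\tu=(1-|z|)^{-\rho}$ on
$\Bn$. Then $B(k)^{p'}$ is a Beta integral if $p>1$, and
$B(k)=k^k|\rho|^{|\rho|}(k+|\rho|)^{-k-|\rho|}$ if $p=1$. In both cases
$B(k)\simeq k^{\rho-1/p'}$ and $(\log B)''(k)\simeq k^{-2}$ for $k\ge1$.
Together with \eqref{eq:stirling} for $\ell_2=\ell/2$ and
$\alpha_2=2\alpha$, this gives $M_j\simeq\jb j^b$.

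By \eqref{eq:tent}, the interval $I\in\cB$ starting at $i$ has
$|I|\simeq\jb i$, so the starting points grow geometrically. The
intervals of $\cA$ have bounded length. Thus $I^\circ=I$ for $I\in\cB$
and $J^\circ=\emptyset$ for $J\in\cA$, with finitely many exceptions. By
Theorem \ref{thm:X}, $\|M\one_I\|_{X_{p,q}}\simeq\jb i^{b+1/t}$, and
Theorem \ref{thm:main} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Let $N=\max\operatorname{supp}a$. We have $(1-\eps)^k\le B(k)\le1$. So
for small $\eps$ the first interval $I_0$ of $\cB$ contains $[0,N]$, and
$M\ge a/2$. By \eqref{eq:Phi},
\[
\Phi(i^2)-\Phi(j^2)-\Phi'(j^2)(i^2-j^2)\gtrsim(i-j)^2,
\]
and the triangle inequality gives $M_i\lesssim\sum_je^{-c(i-j)^2}a_j$ for
some $c>0$. Hence $[M]\simeq[a]$ by Lemma \ref{lem:shift}. Also
$\|M\|_{\ell^r}\lesssim\|a\|_{\ell^r}\lesssim\|a\|_{X_{p,q}}$, by Lemma
\ref{lem:lower}.

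For $J\in\cA$, Lemma \ref{lem:cell} applied to $J\cap[0,N]$ gives
$\|a\one_J\|_{\ell^1}\lesssim\sup_JM$. So the second term of $[a]$ is
$\lesssim\|M\|_{\ell^r}$, while the first equals
$\|a\one_{I_0^\circ}\|_{X_{p,q}}$. Therefore
$[a]\lesssim\|a\|_{X_{p,q}}$. Conversely, $I_0\setminus I_0^\circ$ is
covered by at most two intervals of $\cA$, whence
$\|a\|_{X_{p,q}}\lesssim[a]+\sup_jM_j\lesssim[M]$. Theorem
\ref{thm:main} now gives $\|P_\alpha\|\simeq\|a\|_{X_{p,q}}$.
\end{proof}

\end{document}
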